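\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Basic Assumption}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\renewcommand{\theequation}{\thesubsection}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\App}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}

\title[Deloopings of all finite orders]{Deloopings of all finite orders and infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
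\maketitle

\section{Introduction}

Spaces that can be delooped occur throughout algebraic topology, and they form a hierarchy: loop spaces, double loop spaces, and so on. At the top are the infinite loop spaces, which represent generalized cohomology theories \cite{Adams_book}. By the recognition theorems \cite{Boardman_Vogt, May}, a connected space is an $n$-fold loop space exactly when it admits an $E_n$-structure, $1\leq n\leq\infty$, and ring spectra are organized by the same hierarchy of operads. An $E_\infty$-structure amounts to a compatible sequence of $E_n$-structures. This paper concerns what happens when compatibility is dropped: \emph{if a space is an $n$-fold loop space for every $n$, must it be an infinite loop space?} Equivalently, must a space that cannot be delooped infinitely often fail at some finite stage?

Suppose that $X\simeq\Omega^nY_n$ for every $n$. The spaces $Y_n$ need not be related, and they may induce infinitely many different multiplications on $X$. The Freudenthal suspension theorem shows that every Postnikov section of $X$ is an infinite loop space. This does not answer the question, because even a space of finite type is not determined by the homotopy types of its Postnikov sections \cite{Gray}. In fact, a space of finite type whose Postnikov sections are all infinite loop spaces need not be an H-space (Proposition \ref{prop:postnikov_example}). Our main result is that for spaces of finite type the answer is nevertheless yes.

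\begin{thm}\label{thm:main}
Let $R$ be a subring of $\QQ$, and let $X$ be a space such that $\pi_iX$ is a finitely generated $R$-module for each $i\geq 1$. If $X$ is an $n$-fold loop space for every $n$, then $X$ is an infinite loop space.
\end{thm}

\begin{rem}
Taking $R=\ZZ$ gives the spaces with finitely generated homotopy groups, and taking $R=\ZZ_{(p)}$ gives their $p$-local analogs. If such a space is not an infinite loop space, then there is a largest $n$ for which it is an $n$-fold loop space.
\end{rem}

Theorem \ref{thm:main} fails if a single homotopy group is allowed to be infinitely generated. It fails even if that group has finite exponent and the deloopings are required to agree up to a prescribed order.

\begin{thm}\label{thm:counterexample}
For each $r\geq 0$ there is a simply connected $r$-fold loop space $X=\Omega^rY$ with the following properties.
\begin{itemize}
\item[(a)] One homotopy group of $X$ is the direct sum of a finite group and a countable $\FF_2$-vector space, and all the others are finitely generated.
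\item[(b)] The space $Y$, and hence $X$, is an $n$-fold loop space for every $n$.
\item[(c)] The space $X$ is not a homotopy retract of an infinite loop space.
\end{itemize}
\end{thm}

The same construction answers the corresponding question for ring spectra.

\begin{thm}\label{thm:rings}
For each $r\geq 1$ there is a connective $E_r$-ring spectrum $M$, with $\pi_0M=\ZZ$, such that the $E_r$-structure extends to an $E_n$-structure for every $n\geq r$, but the underlying spectrum of $M$ admits no $E_\infty$-ring structure.
\end{thm}

\begin{rem}
Theorem \ref{thm:rings} excludes all $E_\infty$-structures, including those unrelated to the given multiplication. The spectrum $M$ is not of finite type, and we do not know whether Theorem \ref{thm:main} has an analog for ring spectra.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:preliminaries} fixes notation and collects some elementary finiteness statements. In Section \ref{sec:approximations} we study \emph{$m$-approximations} of a connected space $X$ (Definition \ref{defn:approximation}). These are the infinite loop structures on the $m$-th Postnikov section of $X$ whose multiplication comes from a multiplication on all of $X$. The central step of the paper is the following finiteness statement.

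\begin{thm}\label{thm:finite_orbits}
Let $X$ be a connected space of finite $R$-type (Definition \ref{defn:basic}) and $m\geq 1$. The group of self-equivalences of $X$ acts with finitely many orbits on the set of equivalence classes of $m$-approximations of $X$.
\end{thm}

What matters is that the equivalences are defined on $X$ itself; a self-equivalence of a Postnikov section need not lift to $X$. We build the ones we need from pairs of multiplications: double a point using one multiplication, and then subtract the point using the other. In Section \ref{sec:limit} we deduce that every sequence of approximations has a subsequence converging to an infinite delooping of $X$. Theorem \ref{thm:main} is a consequence of this more general statement.

\begin{thm}\label{thm:convergence}
Let $X$ be a connected space of finite $R$-type, and suppose given an $n$-approximation $(E_n,f_n)$ of $X$ for each $n\geq 1$. Then there is a spectrum $E$ such that $X\simeq\Omega^\infty E$ and such that, for each $m$, the Postnikov sections $E_{\leq m}$ and $(E_n)_{\leq m}$ are equivalent for infinitely many $n$.
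\end{thm}

Sections \ref{sec:counterexample} and \ref{sec:rings}, which are independent of Sections \ref{sec:approximations} and \ref{sec:limit}, contain the proofs of Theorems \ref{thm:counterexample} and \ref{thm:rings}.

\subsection{Relationship to previous work}

The closest earlier work concerns J.~H.~C. Whitehead's question of whether spaces of the same $m$-type for all $m$ are equivalent. Adams \cite{Adams_example} gave a counterexample, and Gray \cite{Gray} gave one of finite type. Wilkerson \cite{Wilkerson} classified such spaces by a $\lim^1$ set, which McGibbon and M{\o}ller \cite{McGibbon_Moller} analyzed for spaces of finite type. When all homotopy groups are finite this set is trivial, and Theorem \ref{thm:main} is then a routine compactness argument. In general that argument produces only an infinite loop space with the same Postnikov sections as $X$. Theorem \ref{thm:main} produces one that is equivalent to $X$. Thus, in contrast with Whitehead's question, the delooping question has no counterexample of finite type.

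Curjel \cite{Curjel} proved that a finite complex has only finitely many homotopy associative multiplications up to equivalence. Theorem \ref{thm:finite_orbits} is a statement in the same spirit for spaces that may have both homotopy and homology in infinitely many degrees. The factor $2^k-2$ in its proof is familiar from the comparison of formal group laws by means of their power maps, which goes back to Lazard \cite{Lazard}.

Kraines and Lada \cite{Kraines_Lada} and Noel \cite{Noel} showed that transfers and $H_\infty$-structures need not come from $E_\infty$-structures, and Lawson \cite{Lawson} showed that the $2$-local Brown--Peterson spectrum is not an $E_\infty$-ring. The ring spectra in \cite{Noel, Lawson} are obstructed at the finite stages $E_3$ and $E_{12}$. Burklund \cite{Burklund} constructed $E_n$-structures on Moore spectra, where the Moore spectrum depends on $n$. In Theorems \ref{thm:counterexample} and \ref{thm:rings}, one object is unobstructed at every finite stage. The bare existence of a counterexample among spaces not of finite type may be known to experts. We have an unconfirmed recollection that one is attributed to Adams, although we know of no published account, and we claim no priority for that statement.

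\section{Preliminaries on spaces and spectra of finite type}
\label{sec:preliminaries}

This section sets up notation and records four elementary facts. Spaces are pointed and have the homotopy type of CW complexes, and maps and homotopies are pointed. We fix a subring $R$ of $\QQ$.

\begin{defn}\label{defn:basic}
Let $X$ be a space.
\begin{itemize}
\item $X$ is an \emph{$n$-fold loop space} if $X\simeq\Omega^nY$ for some space $Y$. It is an \emph{infinite loop space} if $X\simeq\Omega^\infty E$ for some spectrum $E$.
\item A \emph{multiplication} on $X$ is a map $\mu\colon X\times X\rarrow X$ whose restriction to each axis is homotopic to the identity. We always give $\Omega^\infty E$ the multiplication defined by addition in $E$.
\item A connected space or bounded below spectrum has \emph{finite $R$-type} if its homotopy groups are finitely generated $R$-modules.
\item $G(X)$ is the group of homotopy classes of self-equivalences of $X$.
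\item $E_{\leq m}$ is the $m$-th Postnikov section of a spectrum $E$.
\end{itemize}
\end{defn}

A connected space with a multiplication is simple. We use the standard consequence of Serre class theory that a simple space or bounded below spectrum of finite $R$-type has finitely generated homology modules $H_i(-;R)$; see, for instance, \cite[Chapters 4 and 6]{May_Ponto}.

\begin{prop}\label{prop:subtraction}
Let $X$ be a connected space with a multiplication $\mu$, and let $D\colon X\rarrow X$ induce multiplication by $2$ on homotopy groups. Then there is a self-equivalence $g$ of $X$ with $\mu\circ(g,\id)\simeq D$.
\end{prop}

\begin{proof}
The map $\mu$ induces addition on homotopy groups, so the self-map $(a,b)\mapsto(\mu(a,b),b)$ of $X\times X$ is a homotopy equivalence. Composing $(D,\id)$ with its inverse gives a map homotopic to $(g,\id)$, where $\mu\circ(g,\id)\simeq D$. On homotopy groups $g_*+1=2$, and so $g$ is an equivalence.
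\end{proof}

\begin{prop}\label{prop:finitely_many_maps}
Let $Y$ be a bounded below spectrum with each $H_i(Y;R)$ finitely generated over $R$. Let $E$ be a spectrum of finite $R$-type with finitely many nonzero homotopy groups. Then only finitely many elements of $[Y,E]$ induce any given map on rational cohomology.
\end{prop}

\begin{proof}
We claim that for all $j$ the group $[Y,\Sigma^jE]$ is a finitely generated $R$-module, and that $[Y,\Sigma^jE]\otimes\QQ\rarrow[Y,\Sigma^jE_\QQ]$ is an isomorphism. If $E$ has one nonzero homotopy group, this is the universal coefficient theorem over $R$. The general case follows by induction on the Postnikov tower of $E$ and the five lemma. A map $Y\rarrow E_\QQ$ is determined by its effect on rational cohomology. Hence two maps $Y\rarrow E$ with the same effect differ by a torsion element, and the torsion submodule of a finitely generated $R$-module is finite.
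\end{proof}

\begin{prop}\label{prop:finitely_many_spectra}
Fix finitely generated $R$-modules $B_1,\dots,B_m$. A \emph{marked spectrum} will mean a spectrum $E$ with homotopy concentrated in degrees $1,\dots,m$, together with isomorphisms $B_i\cong\pi_iE$. There are finitely many marked spectra, up to equivalences that respect the markings.
\end{prop}

\begin{proof}
Use induction on $m$, the case $m=0$ being trivial. A marked spectrum $E$ is determined by the marked spectrum $E_{\leq m-1}$ and the $k$-invariant $E_{\leq m-1}\rarrow\Sigma^{m+1}HB_m$. The rational cohomology of $E_{\leq m-1}$ vanishes in degree $m+1$, so Proposition \ref{prop:finitely_many_maps} leaves finitely many choices for the $k$-invariant.
\end{proof}

\begin{prop}\label{prop:finite_index}
If $\Gamma$ is a subgroup of a finite dimensional $\QQ$-vector space $W$ and $N\geq 1$, then $\Gamma/N\Gamma$ is finite.
\end{prop}

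\begin{proof}
Let $p$ be a prime. Since $\Gamma$ is torsion free, elements that are linearly independent in $\Gamma/p\Gamma$ are linearly independent over $\ZZ$. Hence $\dim\Gamma/p\Gamma\leq\dim W$. The general case follows by factoring $N$ into primes.
\end{proof}

\section{Approximations by infinite loop spaces}
\label{sec:approximations}

Here we prove Theorem \ref{thm:finite_orbits}. We first show that an approximation is determined, up to finite ambiguity, by a subspace of rational cohomology. We then move these subspaces by self-equivalences of $X$.

\begin{assumption}
Throughout this section, $X$ is a connected space of finite $R$-type and $m\geq 1$.
\end{assumption}

\begin{defn}\label{defn:approximation}
An \emph{$m$-approximation} of $X$ is a spectrum $E$ together with a map $f\colon X\rarrow\Omega^\infty E$ such that
\begin{itemize}
\item $\pi_iE=0$ unless $1\leq i\leq m$,
\item $f$ induces isomorphisms on $\pi_i$ for $i\leq m$, and
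\item $f$ is an H-map for at least one multiplication on $X$.
\end{itemize}
Two $m$-approximations $(E,f)$ and $(E',f')$ are \emph{equivalent} if $\Omega^\infty e\circ f\simeq f'$ for some equivalence $e\colon E\rarrow E'$. Denote by $\App_m(X)$ the set of equivalence classes.
\end{defn}

The multiplication on $X$ is not part of the data, and it need not be associative or commutative. The group $G(X)$ acts on the right of $\App_m(X)$ by $(E,f)g:=(E,fg)$. Indeed, if $f$ is an H-map for $\mu$, then $fg$ is an H-map for $g^{-1}\mu(g\times g)$. Theorem \ref{thm:finite_orbits} is trivial when $\App_m(X)$ is empty, so we assume for the rest of the section that it is not. In particular, $X$ is simple.

\subsection{The subspace of stable classes}

Consider the finite dimensional graded algebra
\[
  A:=H^*(X;\QQ)/H^{>m}(X;\QQ),
\]
and let $I\subset A$ be the ideal of elements of positive degree. Then $I^{m+1}=0$. Self-maps of $X$ induce algebra endomorphisms of $A$, and these preserve the powers of $I$.

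\begin{defn}
Let $\alpha=(E,f)$ be an $m$-approximation, and let $\tilde f\colon\Sigma^\infty X\rarrow E$ be adjoint to $f$. The space of \emph{stable classes} $L(\alpha)\subset I$ is the image of the map induced by $\tilde f$ on rational cohomology.
\end{defn}

Since $H^i(E;\QQ)=\Hom(\pi_iE,\QQ)$, this image lies in degrees $1,\dots,m$. It depends only on the class of $\alpha$ in $\App_m(X)$, and $L(\alpha g)=g^*L(\alpha)$ for $g\in G(X)$.

\begin{prop}\label{prop:stable_classes}
Let $\alpha=(E,f)$ be an $m$-approximation.
\begin{itemize}
\item[(a)] We have $I=L(\alpha)\oplus I^2$. For $1\leq i\leq m$, evaluation on spherical classes is an isomorphism $L(\alpha)^i\rarrow\Hom(\pi_iX,\QQ)$.
\item[(b)] If $f$ is an H-map for $\mu$, then for all maps $a,b\colon X\rarrow X$ and all $v\in L(\alpha)$,
\[
  \bigl(\mu\circ(a,b)\bigr)^*v=a^*v+b^*v.
\]
\end{itemize}
\end{prop}

\begin{proof}
The rationalization of $E$ is a product of Eilenberg--Mac Lane spectra. Hence $H^*(\Omega^\infty E;\QQ)$ is the free graded commutative algebra on $H^*(E;\QQ)$. The map $f$ is $(m+1)$-connected, so it induces isomorphisms on homotopy and cohomology through degree $m$, and (a) follows. For (b), the adjoint of $f\circ\mu\circ(a,b)$ is the sum $\tilde f\circ\Sigma^\infty a+\tilde f\circ\Sigma^\infty b$.
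\end{proof}

\begin{prop}\label{prop:finite_fibers}
For each graded subspace $L\subset I$, there are only finitely many $\alpha\in\App_m(X)$ with $L(\alpha)=L$.
\end{prop}

\begin{proof}
Given $\alpha=(E,f)$, mark $E$ by the isomorphisms $f_*\colon\pi_iX\rarrow\pi_iE$. By Proposition \ref{prop:finitely_many_spectra}, it is enough to count the maps $f$ for which $E$, the marking, and $L(\alpha)=L$ are all fixed. Let $e\in H^i(E;\QQ)=\Hom(\pi_iE,\QQ)$. By Proposition \ref{prop:stable_classes}(a), $\tilde f^*e$ is the unique element of $L$ that restricts to $e\circ f_*$ on $\pi_iX$. So all these maps $\tilde f$ have the same effect on rational cohomology, and Proposition \ref{prop:finitely_many_maps} applies with $Y=\Sigma^\infty X$.
\end{proof}

\subsection{Self-equivalences from pairs of multiplications}

For $k\geq 2$, write $\alpha\equiv_k\alpha'$ if $L(\alpha)+I^k=L(\alpha')+I^k$. Let $\lambda_\alpha\colon I/I^2\rarrow I$ be the linear section with image $L(\alpha)$. Then $\alpha\equiv_k\alpha'$ if and only if $\lambda_\alpha-\lambda_{\alpha'}$ takes values in $I^k$. The next proposition improves such a congruence by one step.

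\begin{prop}\label{prop:key}
Let $k\geq 2$, let $\alpha_0\in\App_m(X)$, and put $C:=\{\alpha\in\App_m(X):\alpha\equiv_k\alpha_0\}$. There is a finite subset $F\subset C$ with the following property: for each $\alpha\in C$ there exist $g\in G(X)$ and $\alpha'\in F$ such that $\alpha g\equiv_{k+1}\alpha'$.
\end{prop}

\begin{proof}
Let $W$ be the finite dimensional space of degree preserving linear maps $I/I^2\rarrow I^k/I^{k+1}$. Define
\[
  \varphi\colon C\rarrow W,\qquad \varphi(\alpha):=\lambda_\alpha-\lambda_{\alpha_0}\pmod{I^{k+1}}.
\]
For $\alpha,\alpha'\in C$, we have $\alpha\equiv_{k+1}\alpha'$ exactly when $\varphi(\alpha)=\varphi(\alpha')$.

Let $G_k\subset G(X)$ be the subgroup that acts trivially on $A/I^k$. If $g\in G_k$, then $g^*-1$ carries $I$ into $I^k$ and $I^2$ into $I^{k+1}$, so it induces an element $\delta(g)\in W$. Since $G_k$ acts trivially on $I^k/I^{k+1}$, the map $\delta\colon G_k\rarrow W$ is a homomorphism. For $g\in G_k$ we have $\lambda_{\alpha g}=g^*\lambda_\alpha$. Therefore $G_k$ preserves $C$, and
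\begin{equation}\label{eq:translation}
  \varphi(\alpha g)=\varphi(\alpha)+\delta(g)\qquad(\alpha\in C,\ g\in G_k).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
  (2-2^k)\varphi(\alpha)\in\delta(G_k)\qquad\text{for every }\alpha\in C.
\end{equation}
Choose multiplications $\mu$ and $\mu_0$ on $X$ for which the maps defining $\alpha$ and $\alpha_0$, respectively, are H-maps. Put $D:=\mu\circ(\id,\id)$. By Proposition \ref{prop:stable_classes}, $D^*$ is multiplication by $2$ on $L(\alpha)$, hence on $I/I^2$, and hence it is multiplication by $2^k$ on $I^k/I^{k+1}$. By Proposition \ref{prop:subtraction} there is a $g\in G(X)$ with
\[
  \mu_0\circ(g,\id)\simeq D.
\]
Let $v\in L(\alpha_0)$, with image $\bar v\in I/I^2$. Write $\lambda_\alpha(\bar v)=v+w$, so that $w\in I^k$ represents $\varphi(\alpha)(\bar v)$. Proposition \ref{prop:stable_classes}(b), applied to $\alpha_0$, gives $g^*v+v=D^*v$. Since $v+w\in L(\alpha)$, we get
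\[
  g^*v=D^*(v+w)-D^*w-v=v+2w-D^*w\equiv v+(2-2^k)w\pmod{I^{k+1}}.
\]
The subspace $L(\alpha_0)$ generates the algebra $A$. It follows that $g\in G_k$ and $\delta(g)=(2-2^k)\varphi(\alpha)$, which proves \eqref{eq:claim}.

Let $\Gamma\subset W$ be the subgroup generated by $\varphi(C)$, and put $N:=2^k-2>0$. Then $N\Gamma\subset\delta(G_k)$ by \eqref{eq:claim}, and $\Gamma/N\Gamma$ is finite by Proposition \ref{prop:finite_index}. Choose a finite set $F\subset C$ that has the same image in $\Gamma/N\Gamma$ as $C$. Given $\alpha\in C$, there are $\alpha'\in F$ and $g\in G_k$ with $\varphi(\alpha')-\varphi(\alpha)=\delta(g)$. By \eqref{eq:translation}, $\varphi(\alpha g)=\varphi(\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite_orbits}]
We show by induction on $k\geq 2$ that there is a finite set $F_k\subset\App_m(X)$ such that every orbit contains an element $\alpha$ with $\alpha\equiv_k\alpha'$ for some $\alpha'\in F_k$. By Proposition \ref{prop:stable_classes}(a), any one-element set serves as $F_2$. Given $F_k$, apply Proposition \ref{prop:key} to each $\alpha_0\in F_k$, and let $F_{k+1}$ be the union of the resulting finite sets.

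Now take $k=m+1$. Since $I^{m+1}=0$, every orbit meets the set
\[
  \{\alpha\in\App_m(X): L(\alpha)=L(\alpha')\text{ for some }\alpha'\in F_{m+1}\},
\]
which is finite by Proposition \ref{prop:finite_fibers}.
\end{proof}

\section{From approximations to an infinite delooping}
\label{sec:limit}

We now deduce Theorems \ref{thm:convergence} and \ref{thm:main}, and then show that the multiplication in Definition \ref{defn:approximation} cannot be omitted. For $n\geq m$, composing with the map $E\rarrow E_{\leq m}$ defines a \emph{truncation} map $\App_n(X)\rarrow\App_m(X)$. These maps are $G(X)$-equivariant and compatible with one another.

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
By Theorem \ref{thm:finite_orbits} we can choose inductively infinite sets of positive integers $J_1\supset J_2\supset\cdots$, with $\min J_m\geq m$, such that the truncations to $\App_m(X)$ of the approximations $(E_n,f_n)$, $n\in J_m$, all lie in a single orbit $O_m$. Since $J_{m+1}\subset J_m$, truncation carries $O_{m+1}$ into $O_m$. An equivariant map between two orbits is surjective. We may therefore choose elements $(E'_m,f'_m)\in O_m$, one after another, each of which truncates to the preceding one.

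This gives maps $q_m\colon E'_{m+1}\rarrow E'_m$ that induce isomorphisms on $\pi_i$ for $i\leq m$ and satisfy $\Omega^\infty q_m\circ f'_{m+1}\simeq f'_m$. Let $E:=\holim_mE'_m$. The towers of homotopy groups are eventually constant, so $E_{\leq m}\simeq E'_m$. This spectrum is equivalent to $(E_n)_{\leq m}$ for all $n\in J_m$. The maps $f'_m$, together with any choice of the homotopies above, define a map
\[
  f\colon X\rarrow\holim_m\Omega^\infty E'_m\simeq\Omega^\infty E.
\]
Its projection to the $m$-th term is $f'_m$. Hence $f$ induces isomorphisms on all homotopy groups, and it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $X$ is a double loop space, $\pi_0X$ admits an abelian group structure and $X\simeq\pi_0X\times X_0$, where $X_0$ is the component of the base point. The first factor is an infinite loop space. If $X\simeq\Omega^nY$, then $X_0\simeq\Omega^nY_n$, where $Y_n$ is the $n$-connected cover of $Y$. We may thus assume that $X$ is connected and that $X\simeq\Omega^nY_n$ with $Y_n$ an $n$-connected space.

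Let $E_n:=(\Sigma^{-n}\Sigma^\infty Y_n)_{\leq n}$, and let $f_n\colon X\rarrow\Omega^\infty E_n$ be the $n$-fold looping of the canonical map $Y_n\rarrow\Omega^\infty\Sigma^nE_n$. By the Freudenthal suspension theorem, $\pi_iY_n\rarrow\pi_i\Sigma^\infty Y_n$ is an isomorphism for $i\leq 2n$. So $f_n$ induces isomorphisms on $\pi_i$ for $i\leq n$. It is an H-map for the loop multiplication of $\Omega^nY_n$. Hence $(E_n,f_n)$ is an $n$-approximation, and Theorem \ref{thm:convergence} applies.
\end{proof}

The following example is of a kind familiar from the study of spaces of the same $m$-type for all $m$; compare \cite{Gray, McGibbon_Moller}.

\begin{prop}\label{prop:postnikov_example}
There is a simply connected space with finitely generated homotopy groups which admits no multiplication, although each of its Postnikov sections is an infinite loop space.
\end{prop}

\begin{proof}
For each odd prime $p$ choose $c_p\in\{0,1\}$, using both values infinitely often. Let $u$ and $w$ be the fundamental classes of $K(\ZZ,2)$ and $K(\ZZ,4)$. Let $X$ be the homotopy fiber of the map
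\[
  K(\ZZ,2)\times K(\ZZ,4)\rarrow\prod_{p\text{ odd}}K(\FF_p,2p+2)
\]
with components $\mathcal{P}^1(w-c_pu^2)$. Only finitely many factors affect a given Postnikov section. Choose an integer $c$ that is congruent to $c_p$ at these primes. The self-equivalence $w\mapsto w+cu^2$ of the source turns the corresponding components into the stable classes $\mathcal{P}^1w$. Hence that Postnikov section is an infinite loop space.

Let $X_p$ be the homotopy fiber of the component at $p$ alone. The map $X\rarrow X_p$ is an isomorphism on mod $p$ cohomology, and $X_p\rarrow K(\ZZ,2)$ has a section, obtained by lifting $(u,c_pu^2)$. So $\mathcal{P}^1(u^2)=2u^{p+1}$ is nonzero in $H^*(X;\FF_p)$.

Suppose that $X$ has a multiplication $\mu$, and put $D:=\mu\circ(\id,\id)$. The group $H^4(X;\ZZ)$ is free on $u^2$ and $w$, and $D$ doubles homotopy groups. Hence $D^*u=2u$ and $D^*w=2w+au^2$ for some integer $a$. Applying $D^*-2$ to the relation $\mathcal{P}^1(w-c_pu^2)=0$ gives $(a-2c_p)\mathcal{P}^1(u^2)=0$. Thus $a\equiv 2c_p\pmod p$ for every odd prime $p$. This forces both $a=0$ and $a=2$, a contradiction.
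\end{proof}

\section{A space that deloops to every finite order}
\label{sec:counterexample}

This section proves Theorem \ref{thm:counterexample}. The example has infinitely many $k$-invariants, which can be delooped further and further. A change of coordinates makes any finite number of them stable, but making all of them stable would require a vector of infinite support in a direct sum.

\begin{assumption}
For the rest of the paper, homology and cohomology have coefficients in $\FF_2$ unless others are displayed, and $QS^d:=\Omega^\infty\Sigma^\infty S^d$.
\end{assumption}

\subsection{Classes of weight two}

We recall from \cite[I.1 and I.4]{Cohen_Lada_May} the facts that we need about $H_*(QS^d)$, for $d\geq 1$. It is the polynomial algebra on the fundamental class $x\in H_d(QS^d)$ and its images under the admissible composites of Dyer--Lashof operations $Q^a$ of excess greater than $d$. It is graded by \emph{weight}, where $x$ has weight one, each $Q^a$ doubles weight, and weights add in products. The classes $Q^ax$, for $a\geq d$, form a basis in weight two; here $Q^dx=x^2$.

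The dual Steenrod operations preserve weight, by the Cartan formula and the Nishida relations, and the latter give
\[
  \Sq^i_*Q^{a+i}x=\binom{a}{i}Q^ax.
\]
The homology suspension $\tilde H_*(QS^d)\rarrow\tilde H_{*+1}(QS^{d+1})$ sends $x$ to $x$, commutes with each $Q^a$, and annihilates decomposables. In particular it preserves weight. We give cohomology the dual weight grading.

\begin{defn}\
\begin{itemize}
\item For $a\geq d$, let $t_a\in H^{a+d}(QS^d)$ be the class of weight two with $\langle t_a,Q^ax\rangle=1$.
\item For $k\geq 0$, let $\beta_k$ be the Milnor primitive of degree $2^{k+1}-1$ in the Steenrod algebra \cite{Milnor}. It is a derivation, and $\beta_kt=t^{2^{k+1}}$ for every class $t$ of degree one.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:weight_two}\
\begin{itemize}
\item[(a)] If $a\geq d+1$, then $t_a\in H^*(QS^{d+1})$ loops to $t_a\in H^*(QS^d)$.
\item[(b)] We have $\Sq^it_a=\binom{a}{i}t_{a+i}$. If $a$ is odd, then $\beta_kt_a=t_{a+2^{k+1}-1}$.
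\item[(c)] The groups $H^4(QS^2)$ and $H^5(QS^2)$ are spanned by $t_2$ and $t_3$, respectively. If $u$ generates $H^2(QS^2;\ZZ)$, then $u^2$ reduces to zero mod $2$.
\item[(d)] If $h\colon QS^2\rarrow QS^2$ induces the identity on $\pi_2$, then $h^*t_4=t_4$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) and the first formula in (b) are dual to the facts just recalled. That formula shows that $t_a\mapsto t^a$ identifies the classes of weight two, up to a shift in degree, with a submodule of $H^*(\mathbb{R}P^\infty)=\FF_2[t]$ over the Steenrod algebra. The second formula follows.

Classes of weight at least three in $H_*(QS^2)$ have degree at least six, which gives the first statement of (c). Let $z\in H_4(QS^2;\ZZ)$ be the image of the fundamental class under the sum map $S^2\times S^2\rarrow QS^2$. Then $\langle u^2,z\rangle=2$, and $z$ reduces to the generator $x^2$ of $H_4(QS^2)$. This gives the second statement.

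For (d), we have $\langle u^2,h_*z\rangle=2$, and $u^2$ takes even values on all integral classes by (c). So $h_*z$ is not divisible by $2$, and its reduction is nonzero. Thus $h_*x^2=x^2$ and $h^*t_2=t_2$. Now use $t_4=\Sq^2t_2$.
\end{proof}

\subsection{The construction}

Fix $j\geq 1$, and put
\[
  s:=2^j+1,\qquad s_k:=s+2^{k+1}-1\quad(k\geq 1).
\]
Let $V$ be the $\FF_2$-vector space with basis $e_1,e_2,\dots$. Denote by $\iota_k\in H^q(K(V,q))$ the class given by the $k$-th coordinate $V\rarrow\FF_2$.

\begin{defn}\label{defn:example}
For $N\geq 0$ and $2\leq d\leq s_{N+1}$, let
\[
  \psi_{N,d}\colon QS^d\times K(V,s+d)\rarrow\prod_{k\geq 1}K(\FF_2,s_k+d)
\]
be the map whose $k$-th component is $\beta_k\iota_k$ for $k\leq N$, and is $t_{s_k}+\beta_k\iota_k$ for $k>N$. Let $Y_{N,d}$ be its homotopy fiber, and let $\pi\colon Y_{N,d}\rarrow QS^d$ be the projection. Put $X:=Y_{0,2}$.
\end{defn}

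\begin{prop}\label{prop:deloopings}
There are homotopy equivalences over $QS^d$
\begin{itemize}
\item[(a)] $\Omega Y_{N,d+1}\simeq Y_{N,d}$, for $2\leq d<s_{N+1}$, and
\item[(b)] $Y_{N,d}\simeq Y_{0,d}$, for $2\leq d\leq s$ and every $N$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{prop:weight_two}(a) and the stability of $\beta_k$, we have $\Omega\psi_{N,d+1}\simeq\psi_{N,d}$. This proves (a).

If $d\leq s$, then $t_s\in H^{s+d}(QS^d)$ is defined, and $\beta_kt_s=t_{s_k}$. Let $\sigma\colon QS^d\rarrow K(V,s+d)$ represent $t_s\cdot(e_1+\dots+e_N)$. The formula $(y,z)\mapsto(y,z+\sigma(y))$ defines a self-equivalence of $QS^d\times K(V,s+d)$ over $QS^d$. It pulls $\iota_k$ back to $\iota_k+t_s$ for $k\leq N$, and to $\iota_k$ for $k>N$. Its composite with $\psi_{0,d}$ is therefore homotopic to $\psi_{N,d}$, which proves (b).
\end{proof}

\subsection{The obstruction}

The next proposition is stated for linear maps, so that it can also be applied to Thom spectra in Section \ref{sec:rings}.

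\begin{prop}\label{prop:obstruction}
Let $\rho\colon H_*(QS^2)\rarrow H_*(X)$ be a degree preserving linear map whose dual $\rho^*$ commutes with $\beta_k$ for all $k\geq 0$. Then $\rho^*\pi^*t_4\neq t_4$.
\end{prop}

\begin{proof}
Put $h:=\rho^*\pi^*$, and suppose that $h(t_4)=t_4$. Since $\beta_0t_3=t_4$, the class $h(t_3)$ is nonzero, and so $h(t_3)=t_3$ by Proposition \ref{prop:weight_two}(c). Hence $h$ fixes $\beta_{j-1}t_3=t_{s+1}$, and therefore
\[
  \beta_0h(t_s)=h(t_{s+1})=t_{s+1}.
\]
Steenrod operations preserve weight, so the weight two component of $h(t_s)$ is nonzero and must equal $t_s$. The weight two component of $\beta_kh(t_s)$ is then $t_{s_k}$. In particular, $\beta_kh(t_s)\neq 0$ for every $k\geq 1$.

On the other hand, $\psi_{0,2}$ is null on $X$, so $\beta_k\pi^*t_s=\beta_k\iota_k$ in $H^*(X)$. Thus $\beta_kh(t_s)=\beta_k\rho^*\iota_k$. The class $\rho^*\iota_k$ is the $k$-th coordinate of the composite
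\[
  H_{s+2}(QS^2)\xrightarrow{\ \rho\ }H_{s+2}(X)\rarrow H_{s+2}(K(V,s+2))=V.
\]
The source is finite dimensional and every vector in $V$ has finite support. So $\rho^*\iota_k=0$ for all large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
Choose $j$ so that $s\geq r+2$, and put $Y:=Y_{0,r+2}$. Then $X\simeq\Omega^rY$ by Proposition \ref{prop:deloopings}(a). The target of $\psi_{0,2}$ is $(s+4)$-connected and has finite homotopy groups. Hence $X$ is simply connected, $\pi_2X=\ZZ$, $\pi_{s+2}X=\pi_{s+2}(QS^2)\oplus V$, and the other homotopy groups of $X$ are finite. This proves (a).

Given $n$, choose $N$ with $s_{N+1}\geq n+r+2$. Proposition \ref{prop:deloopings} gives
\begin{equation}\label{eq:delooping}
  Y=Y_{0,r+2}\simeq Y_{N,r+2}\simeq\Omega^nY_{N,n+r+2}
\end{equation}
over $QS^{r+2}$, which proves (b).

Suppose that $X$ is a homotopy retract of an infinite loop space. Then every map $S^2\rarrow X$ extends up to homotopy over $QS^2$. Extend the generator of $\pi_2X=\pi_2(QS^2)$ to a map $g\colon QS^2\rarrow X$. The composite $\pi g$ induces the identity on $\pi_2$, so $g^*\pi^*t_4=t_4$ by Proposition \ref{prop:weight_two}(d). This contradicts Proposition \ref{prop:obstruction} with $\rho=g_*$, and (c) follows.
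\end{proof}

\section{Ring spectra}
\label{sec:rings}

We finish by proving Theorem \ref{thm:rings}. Two standard results on Thom spectra are needed; for both, see also \cite{Antolin_Barthel}.
\begin{itemize}
\item The Thom spectrum of an $n$-fold loop map to $BU$ is an $E_n$-ring spectrum, for $1\leq n\leq\infty$. This structure is natural in the map and compatible with lowering $n$ (Lewis \cite[IX.7]{Lewis_May_Steinberger}).
\item Let $T$ be the Thom spectrum of a map of connective spectra $b\rarrow bgl_1(S)$, where $S$ is the sphere spectrum, and let $M$ be an $E_\infty$-ring spectrum. If the composite $b\rarrow bgl_1(M)$ is null, then there is a map of $E_\infty$-ring spectra $T\rarrow M$ \cite{ABGHR, May_Quinn_Ray}.
\end{itemize}

\begin{defn}
Give $BU$ the infinite loop structure defined by Whitney sum.
\begin{itemize}
\item $\xi\colon QS^2\rarrow BU$ is the infinite loop map that extends the classifying map of the Hopf line bundle on $S^2$.
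\item $T$ is the Thom spectrum of $\xi$, with Thom class $U\in H^0(T)$.
\item $M$ is the Thom spectrum of $\xi\pi\colon X\rarrow BU$, with $X$ as in Definition \ref{defn:example}.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:thom}\
\begin{itemize}
\item[(a)] We have $\pi_0M=\ZZ$ and $\pi_1M=0$.
\item[(b)] The Thom isomorphisms $H^*(QS^2)\cong H^*(T)$ and $H^*(X)\cong H^*(M)$ commute with every $\beta_k$.
\item[(c)] We have $(\Sq^2\Sq^4+\Sq^4\Sq^2)U=Ut_4$ in $H^6(T)$.
\end{itemize}
\end{prop}

\begin{proof}
The generator $S^2\rarrow X$ induces a map of Thom spectra $S\cup_\eta e^2\rarrow M$. It is an isomorphism on integral homology through degree $2$, and hence on $\pi_0$ and $\pi_1$. This proves (a).

The Thom classes are pulled back from $MU$, whose cohomology is concentrated in even degrees. They are therefore annihilated by the derivations $\beta_k$, which have odd degree. This proves (b).

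Modulo $2$ we have $\xi^*c_1=u$. The restriction of $\xi$ along the sum map $S^2\times S^2\rarrow QS^2$ classifies the external sum of two Hopf bundles, whose second Chern class is a generator. So $\xi^*c_2=t_2$, by Proposition \ref{prop:weight_two}(c). Thus $\Sq^2U=Uu$ and $\Sq^4U=Ut_2$, while odd squares annihilate $U$. Since $u^2=0$ modulo $2$, the Cartan formula gives
\[
  \Sq^2\Sq^4U=Uut_2+Ut_4,\qquad \Sq^4\Sq^2U=Uut_2,
\]
and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
Choose $j$ so that $s\geq r+2$. By Proposition \ref{prop:deloopings}(a), $\pi\colon X\rarrow QS^2$ is the $r$-fold looping of $Y_{0,r+2}\rarrow QS^{r+2}$. Hence $\xi\pi$ is an $r$-fold loop map, and $M$ is a connective $E_r$-ring spectrum. The equivalence \eqref{eq:delooping} lies over $QS^{r+2}$, so for every $n$ this $r$-fold loop map underlies an $(n+r)$-fold loop map. The $E_r$-structure on $M$ therefore extends to an $E_{n+r}$-structure.

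Suppose that the spectrum $M$ is given an arbitrary $E_\infty$-ring structure. The Thom spectrum $T$ comes from a map $\Sigma^\infty S^2\rarrow bgl_1(S)$. Its composite with $bgl_1(S)\rarrow bgl_1(M)$ lies in $\pi_2bgl_1(M)\cong\pi_1M=0$. So there is a map of ring spectra $g\colon T\rarrow M$. The unit of any ring structure on the abelian group $\ZZ$ is a generator, and hence $g$ is an isomorphism on $\pi_0$.

Let $h\colon T\rarrow T$ be the composite of $g$ with the map $M\rarrow T$ induced by $\pi$. Then $h$ is an isomorphism on $\pi_0$, so $h^*U=U$. By Proposition \ref{prop:thom}(c), $h^*(Ut_4)=Ut_4$. Now consider
\[
  \rho\colon H_*(QS^2)\cong H_*(T)\xrightarrow{\ g_*\ }H_*(M)\cong H_*(X).
\]
Its dual commutes with every $\beta_k$ by Proposition \ref{prop:thom}(b), and we have just shown that $\rho^*\pi^*t_4=t_4$. This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\end{document}
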